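\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Nt}{\tilde N}

\begin{document}
\centerline{\LARGE An Exact Sum Rule for Neutrino Mass and Mixing}
\vspace{0.4cm}
\centerline{\LARGE in the Universal Yukawa Coupling Framework}
\vspace{0.8cm}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{1cm}
\centerline{ABSTRACT}
\par
We derive the necessary and sufficient condition for the charged lepton mass matrix and a second symmetric mass matrix to take the universal Yukawa coupling form in the same basis. No expansion in the violation parameters is made. The light neutrino mass matrix itself must violate universality by more than $63\%$. In the seesaw mechanism, however, one real Yukawa matrix can serve both charged leptons and neutrinos. We prove that this matrix and a heavy Majorana matrix of the same form reproduce every normally ordered point in the present $3\sigma$ ranges, for every value of the $CP$ phase, with violations below $0.18$ and $0.09$ respectively and with $\sum m_i<0.074$ eV. The scheme has fewer parameters than observables and obeys an exact sum rule. For real matrices, $\delta_{CP}=\pi$ and the best-fit angles and splittings, its solutions with $\sum m_i<0.1$ eV have $m_1\simeq1.5$, $4.5$ or $8.0$ meV.

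\section{Introduction}
\par
Neutrino oscillation data are now precise enough to test a proposed form of the lepton mass matrices in detail. With the JUNO measurements,\cite{JUNO} both mass splittings and two mixing angles are known at the percent level. The global analysis \cite{NUFIT} prefers the normal ordering, for which $\delta_{CP}=\pi$ is allowed within $1\sigma$. Cosmology limits the sum of the masses to about $0.1$ eV or less.\cite{PLANCK,DESI}
\par
In the universal Yukawa coupling (democratic) framework,\cite{DEMOCRACY,TS} all elements of a mass matrix are nearly equal. Teshima, Sakai and Inagaki \cite{TSI} conjectured from the data of 1997 that the charged lepton and neutrino mass matrices are both of this type. Two such matrices give a small 2--3 mixing, so later work moved the hypothesis to the Dirac and heavy Majorana matrices of the seesaw mechanism.\cite{SEESAW} Akhmedov et al.\ \cite{ABJS} used diagonal violations and found $|U_{e3}|$ of order $m_e/m_\mu$, far below the value measured since. Teshima, Asai and Abe,\cite{TAA} whose work is the closest to ours, used eleven violation parameters and searched numerically for nearly bimaximal mixing. Other perturbations,\cite{DERMISEK} pure phase matrices \cite{USY} and different leading terms for the neutrinos \cite{OTHER} have also been studied. To our knowledge, the masses and mixings allowed by the form of Refs.~\cite{TS,TSI} have not been determined.
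\par
The underlying algebraic problem is to make the diagonals of two matrices constant at the same time. This is always possible for two Hermitian matrices and a unitary transformation.\cite{FILLMORE,DF} For two real matrices and an orthogonal transformation, Damm and Fa\ss bender \cite{DF} achieve it except for two diagonal elements of the second matrix.
\par
In this paper we find the exact obstruction for three generations (\S2) and confront it with the data (\S3). The main result is in (C-2): the seesaw version of the conjecture holds throughout the allowed region for normal ordering, even if the neutrinos have no Yukawa violation parameters of their own. We work at tree level with the usual seesaw formula and do not include renormalization group running.

\section{Lepton mass matrices and the sum rule}
\par
We say that a matrix has the {\it universal form} if
\begin{equation}
M=\Gamma\begin{pmatrix}1&1-\delta_1&1-\delta_2\\ 1-\delta_1&1&1-\delta_3\\ 1-\delta_2&1-\delta_3&1\end{pmatrix}.
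\label{form}
\end{equation}
Following Ref.~\cite{TSI}, we take the charged lepton matrix $M^l$ to be real and of this form, with $U_lM^lU_l^T={\rm diag}[m_e,m_\mu,m_\tau]$ and $U_l$ real orthogonal. Charged lepton masses are measured in units of $m_\tau$, so that $m_e=2.876\times10^{-4}$ and $m_\mu=0.059462$. For the neutrinos we distinguish three cases:
\begin{flushleft}
\ \ (A)\ \ The light neutrino matrix $M^\nu$ has the universal form.\\
\ \ (B)\ \ $M^\nu=-M^D(M^R)^{-1}M^{DT}$, and $M^D$, $M^R$ have the universal form.\\
\ \ (C)\ \ As in (B), with a single Yukawa matrix: $M^D=\eta M^l$.
\end{flushleft}
Neutrino parameters are complex unless stated otherwise.
\par
The mixing matrix $U$ is written in the standard parametrization, with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and phase $\delta_{CP}$. In (B) and (C) the complex conjugate of $(U_lM^\nu U_l^T)^{-1}$ is
\begin{equation}
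N_{\alpha\beta}=e^{i(\phi_\alpha+\phi_\beta)}\sum_{i=1}^3n_iU_{\alpha i}U_{\beta i},\qquad |n_i|=\frac1{m_i}.
\label{N}
\end{equation}
The $n_i$ contain the Majorana phases. The $\phi_\alpha$ are unobservable and may be chosen freely; we set $\phi_\tau=0$.
\par
Define positive numbers $a,b,c$ and a matrix $H$ by
\begin{gather}
a^2=m_\tau+m_\mu-2m_e,\qquad b^2=m_\tau+m_e-2m_\mu,\qquad c^2=a^2+b^2,\nonumber\\
H={\rm diag}[m_\tau-m_\mu,\ m_e-m_\tau,\ m_\mu-m_e].
\end{gather}
Our criterion is the following. {\it Let $S$ be a complex symmetric matrix. There is a real orthogonal $U_l$ for which $U_l^T{\rm diag}[m_e,m_\mu,m_\tau]U_l$ and $U_l^TSU_l$ both have constant diagonal if and only if, for some real $\psi$,}
\begin{equation}
\begin{split}
\tr(HS)&=2bc\,S_{\mu\tau}\cos\psi+2ac\,S_{e\tau}\sin\psi,\\
2ab\,S_{e\mu}&=2ac\,S_{e\tau}\cos\psi-2bc\,S_{\mu\tau}\sin\psi .
\end{split}
\label{crit}
\end{equation}
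{\it For real $S$ this is equivalent to the single sum rule}
\begin{equation}
[\tr(HS)]^2+4a^2b^2S_{e\mu}^2=4b^2c^2S_{\mu\tau}^2+4a^2c^2S_{e\tau}^2 .
\label{sum}
\end{equation}
\par
To prove it, let $\Pi$ be the plane of matrices $U_l\Lambda U_l^T$ with $\Lambda$ real, diagonal and traceless. The diagonal of $U_l^TSU_l$ is constant exactly when $\tr(XS)=0$ for all $X\in\Pi$. By simultaneous diagonalization, the planes $\Pi$ are precisely the two-dimensional spaces of mutually commuting real symmetric traceless matrices.
\par
Let $E_{\alpha\beta}$ and $L_{\alpha\beta}$ be the elementary symmetric and antisymmetric matrices with $\alpha\beta$ element $1$. The condition on the charged leptons says that every $X\in\Pi$ has the form
\begin{equation}
X=p_1H+p_2\,abE_{e\mu}+q_1\,bcE_{\mu\tau}+q_2\,acE_{e\tau}
\end{equation}
with real coefficients. We have $[H,E_{e\mu}]=c^2L_{e\mu}$, $[H,E_{\mu\tau}]=-a^2L_{\mu\tau}$, $[H,E_{e\tau}]=b^2L_{e\tau}$, and $[E_{\alpha\beta},E_{\beta\gamma}]=L_{\alpha\gamma}$ for distinct indices. With $p=p_1+ip_2$ and $q=q_1+iq_2$, these give
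\begin{equation}
\frac{[X,X']}{abc}=c\,{\rm Im}(p^*p'-q^*q')L_{e\mu}-a\,{\rm Re}(pq'-qp')L_{\mu\tau}+b\,{\rm Im}(pq'-qp')L_{e\tau}.
\end{equation}
Let $X$ and $X'$ be linearly independent. The last two terms vanish exactly when $(p',q')=\lambda(p,q)$ with $\lambda$ not real. The first then vanishes exactly when $|p|=|q|$. Hence the admissible planes are $q=-e^{i\psi}p$, with basis
\begin{equation}
\begin{split}
X_1&=H-bc\cos\psi\,E_{\mu\tau}-ac\sin\psi\,E_{e\tau},\\
X_2&=abE_{e\mu}+bc\sin\psi\,E_{\mu\tau}-ac\cos\psi\,E_{e\tau}.
\end{split}
\label{X}
\end{equation}
The equations $\tr(X_1S)=\tr(X_2S)=0$ are Eq.~(\ref{crit}). Two real plane vectors are related by a rotation exactly when their lengths agree, which gives Eq.~(\ref{sum}). This completes the proof. It also constructs $U_l$, whose columns are the common eigenvectors of $X_1$ and $X_2$.
\par
The charged lepton violations are small for every such $U_l$. Let $v$ be the $\tau$ row of $U_l$. Changing the signs of basis vectors does not affect any diagonal, so we take $v_i\ge0$; this is automatic, up to an overall sign, when all $\delta^l_i<1$. The diagonal of $M^l$ gives $\Gamma^l-m_\mu\le v_i^2\le\Gamma^l$, where $\Gamma^l=(1+m_\mu+m_e)/3=0.35325$. Therefore
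\begin{equation}
v_i>0.542,\qquad |v_i-v_j|<0.055 .
\label{v}
\end{equation}
The angle $\theta$ between $v$ and $u=(1,1,1)^T$ obeys $\sin^2\theta=\frac13\sum_{i<j}(v_i-v_j)^2<\frac23(0.055)^2$, so $\theta<2.6^\circ$.
\par
If $U_l^TSU_l$ has the universal form, the violation in its $ij$ element is
\begin{equation}
\delta=\frac{3f^TSf}{\tr S},\qquad f_\alpha=\frac{(U_l)_{\alpha i}-(U_l)_{\alpha j}}{\sqrt2}.
\label{viol}
\end{equation}
Here $f$ is a unit vector with $|f_\tau|<0.039$. In particular,
\begin{equation}
0<\delta^l_i<(m_\mu+0.039^2)/\Gamma^l<0.18 .
\label{dl}
\end{equation}

\section{Analyses of the mass matrices by experimental data}
\par
We let $\delta_{CP}$ be arbitrary and use the region
\begin{gather}
0.287\le s_{12}^2\le0.322,\qquad 0.0206\le s_{13}^2\le0.0241,\qquad 0.44\le s_{23}^2\le0.59,\nonumber\\
72\le\Delta m_{21}^2/{\rm meV}^2\le77,\qquad 2460\le|\Delta m_{3\ell}^2|/{\rm meV}^2\le2580,
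\label{box}
\end{gather}
where $\ell=1$ for normal and $\ell=2$ for inverted ordering. It contains the $3\sigma$ ranges of Ref.~\cite{NUFIT} (variant ATM-IC23) for both orderings. Each $|U_{\alpha i}|$ is extremal at $\delta_{CP}=0$ or $\pi$, where it is monotonic in each angle. Evaluation at the corners gives
\begin{equation}
|U|\in\begin{pmatrix}
[0.813,0.836]&[0.529,0.562]&[0.143,0.156]\\
{}[0.242,0.510]&[0.459,0.688]&[0.655,0.761]\\
{}[0.257,0.518]&[0.480,0.702]&[0.632,0.741]\end{pmatrix}.
\label{mod}
\end{equation}
We write $x=|U_{\mu1}|$, $y=|U_{\tau1}|$ and $A_i=|U_{\mu i}U_{\tau i}|$. Unitarity and $A_3=c_{13}^2s_{23}c_{23}$ give
\begin{equation}
A_1\le\tfrac12(1-|U_{e1}|^2)<0.170,\qquad 0.479<A_3<0.5,\qquad A_2\ge A_3-A_1 .
\label{Ai}
\end{equation}

\par\noindent
(A).\ \ Universal form for the light neutrinos
\par\noindent
(A-1).\ \ Size of the violations
\par
The difficulty with the 2--3 mixing is known qualitatively.\cite{ABJS,TAA} To quantify it, suppose that $|M^\nu_{ij}/\Gamma-1|\le0.63$ for all $i,j$. We allow diagonal violations here, and the neutrinos may be Dirac or Majorana particles. Each column $C$ of $M^\nu$ spans a complex line within $\arcsin0.63<39.1^\circ$ of $u$, and hence within $41.7^\circ$ of $v$. So $|v^TC|>0.746\,|C|$. Squaring and summing over the columns gives
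\begin{equation}
\sum_im_i^2|U_{\tau i}|^2>0.746^2\sum_im_i^2,
\end{equation}
which contradicts Eq.~(\ref{mod}).
\par\noindent
(A-2).\ \ Real matrices with violations of any size
\par
Put $S=U_lM^\nu U_l^T$, with eigenvalues $\lambda_i=\pm m_i$. Let $S_0$ be its traceless part and $V=S_{e\tau}^2+S_{\mu\tau}^2$. Both $\tr H^2$ and $2a^2b^2$ are below $1.888$. By the Schwarz inequality, the left side of Eq.~(\ref{sum}) is then at most $1.888(\tr S_0^2-2V)$. The right side is at least $4b^2c^2V\ge6.84V$. Hence $V<0.178\tr S_0^2$. On the other hand,
\begin{equation}
V=\sum_iU_{\tau i}^2(\lambda_i-S_{\tau\tau})^2\ge\big(\min_iU_{\tau i}^2\big)\tr S_0^2 .
\end{equation}
For $\delta_{CP}=\pi$ we have $U_{\tau1}=s_{12}s_{23}+c_{12}c_{23}s_{13}>0.44$, so the minimum exceeds $0.19$. This is a contradiction.
\par
Thus case (A) needs a violation larger than $0.63$, for either ordering and any mass scale. With real matrices it also needs $\delta_{CP}=0$.

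\medskip\par\noindent
(B).\ \ Seesaw mechanism with an independent Dirac matrix
\par
We show that any nonzero masses and any mixing with $N_{\tau\tau}\ne0$ can be obtained with arbitrarily small violations in $M^D$ and $M^R$. Fix $U_l$ from any value of $\psi$, and put
$$
W=-(M^\nu)^{-1}=-U_l^TN^*U_l,\qquad w=Wu,\qquad \omega=w_1+w_2+w_3 .
$$
The seven numbers $\omega$, $w_i$ and $\omega-2w_i$ are polynomials in $e^{-i\phi_e}$ and $e^{-i\phi_\mu}$. Their constant terms are $-N_{\tau\tau}^*\,u^Tv$ times $u^Tv$, $v_i$ and $u^Tv-2v_i$, which are nonzero by Eq.~(\ref{v}). We can therefore choose the phases so that none of the seven vanishes.
\par
Take $M^D=\Gamma^D(uu^T-\epsilon\Delta)$, with $\Delta$ symmetric and zero on the diagonal, and $M^R=M^DWM^D$. The diagonal of $M^R$ is constant if
\begin{equation}
(\Delta w)_i-\tfrac{\epsilon}2(\Delta W\Delta)_{ii}=1,\qquad i=1,2,3 .
\end{equation}
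At $\epsilon=0$ this is a linear system with determinant $\pm2w_1w_2w_3$. Its solution is $\Delta_{12}=(\omega-2w_3)/(2w_1w_2)$ and cyclic permutations. The implicit function theorem extends the solution to small $\epsilon$, and
\begin{equation}
\det(uu^T-\epsilon\Delta)=\epsilon^2\,\frac{\omega\prod_i(\omega-2w_i)}{(2w_1w_2w_3)^2}+O(\epsilon^3).
\end{equation}
For small $\epsilon\ne0$ both matrices are invertible, and the seesaw formula returns $M^\nu$. Also $M^R=(\Gamma^D)^2[\omega uu^T+O(\epsilon)]$, so all violations in $M^D$ and $M^R$ are $O(\epsilon)$.
\par
Thus case (B) agrees with the data, but it imposes no sum rule.

\medskip\par\noindent
(C).\ \ Seesaw mechanism with a single Yukawa matrix
\par\noindent
(C-1).\ \ The sum rule and lower bounds on the masses
\par
Now $S=U_lM^RU_l^T$ has elements $-\eta^2m_\alpha m_\beta N^*_{\alpha\beta}$. After complex conjugation and division by $-\eta^2(m_\mu-m_e)$, Eq.~(\ref{crit}) reads
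\begin{align}
G\equiv N_{\tau\tau}-hN_{\mu\mu}+h'N_{ee}&=kN_{\mu\tau}\cos\psi+k'N_{e\tau}\sin\psi,\label{E1}\\
k''N_{e\mu}&=k'N_{e\tau}\cos\psi-kN_{\mu\tau}\sin\psi .\label{E2}
\end{align}
The coefficients depend only on the charged lepton masses:
\begin{gather}
h=\frac{(1-m_e)m_\mu^2}{m_\mu-m_e}=0.05973,\qquad h'=\frac{(1-m_\mu)m_e^2}{m_\mu-m_e}=1.3\times10^{-6},\nonumber\\
(k,k',k'')=\frac{2(bc\,m_\mu,\ ac\,m_e,\ ab\,m_em_\mu)}{m_\mu-m_e}=(2.6281,\ 0.01393,\ 0.00056).
\end{gather}
For real matrices the necessary and sufficient condition is
\begin{equation}
G^2+k''^2N_{e\mu}^2=k^2N_{\mu\tau}^2+k'^2N_{e\tau}^2 .
\label{real}
\end{equation}
Its leading terms say that $|N_{\tau\tau}|\simeq2.6\,|N_{\mu\tau}|$.
\par
Equations (\ref{E1}) and (\ref{E2}) imply $kN_{\mu\tau}=G\cos\psi-k''N_{e\mu}\sin\psi$. Since $|N_{\alpha\beta}|\le1/m_{\min}$,
\begin{equation}
k|N_{\mu\tau}|\le|N_{\tau\tau}|+h|N_{\mu\mu}|+(h'+k'')/m_{\min}.
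\label{nec}
\end{equation}
For inverted ordering put $r=m_3/m_1$. Using $A_1+A_2\le(1+s_{13}^2)/2<0.513$, we get
$$
k(0.479-0.513r)\le0.55+0.45r+h(0.58+0.42r)+0.0006 .
$$
Hence $r>0.369$, which means $m_3>19$ meV and $\sum m_i>0.12$ eV.
\par
For normal ordering we use
\begin{equation}
kxy-y^2-hx^2>0.057 .
\label{start}
\end{equation}
The left side is concave in $x$ and in $y$ separately, so it suffices to check the four corners allowed by Eq.~(\ref{mod}). The terms $i=2,3$ change each $m_1N_{\alpha\beta}$ by at most $m_1/m_2$. Equation (\ref{nec}) then gives $(k+1+h)m_1/m_2>0.056$, so $m_1>0.1$ meV.

\par\noindent
(C-2).\ \ Existence of solutions
\par
{\it For every normally ordered point of the region (\ref{box}) and every $\delta_{CP}$, case (C) has an exact solution, for suitable $m_1$ and Majorana phases, with}
\begin{equation}
m_1<9\ {\rm meV},\qquad \sum m_i<0.074\ {\rm eV},\qquad 0<\delta_i^l<0.18,\qquad|\delta_i^R|<0.09 .
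\label{main}
\end{equation}
{\it If $\delta_{CP}=0$ or $\pi$, all the matrices can be taken real.}
\par
For the proof we raise $m_1$ from zero along a suitable path. The term $kN_{\mu\tau}$ dominates Eq.~(\ref{E1}) at the beginning and $N_{\tau\tau}$ dominates at the end, and this forces a solution in between.

\par\noindent
(C-2-a).\ \ The path
\par
Keep the oscillation parameters fixed and let $0<m_1\le9$ meV. Put
$$
\nu_i=m_1n_i,\quad r_i=|\nu_i|=\frac{m_1}{m_i},\quad \Nt_{\alpha\beta}=\sum_i\nu_iU_{\alpha i}U_{\beta i},\quad z_i=\nu_iU_{\mu i}U_{\tau i}.
$$
Then $|\Nt_{\alpha\beta}|\le1$, $r_3<0.179$ and $m_2/m_3<1/4$. The minors $d_j=U_{\mu1}U_{\tau j}-U_{\tau1}U_{\mu j}$ satisfy $|d_2|=|U_{e3}|$ and $|d_3|=|U_{e2}|$ by unitarity, and
\begin{equation}
\begin{split}
U_{\mu1}\Nt_{\tau\tau}-U_{\tau1}\Nt_{\mu\tau}&=\nu_2U_{\tau2}d_2+\nu_3U_{\tau3}d_3,\\
U_{\mu1}\Nt_{\mu\tau}-U_{\tau1}\Nt_{\mu\mu}&=\nu_2U_{\mu2}d_2+\nu_3U_{\mu3}d_3 .
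\end{split}
\label{id}
\end{equation}
Choose the relative phase of $\nu_2$ and $\nu_3$ so that the two terms on the right of the first line have the same argument. Choose the other two phases so that $z_1>0$ and $z_2+z_3<0$. This is possible because $|z_3|<|z_2|$ by Eq.~(\ref{Ai}). The $\nu_i$ are continuous in $m_1$, also at $m_1=0$ where $\nu_2=\nu_3=0$. They are real if $U$ is real. Write
\begin{equation}
\sigma=\Nt_{\mu\tau}=xy-|z_2+z_3|,\qquad t=|\Nt_{\tau\tau}| .
\end{equation}
At $m_1=0$ we have $\sigma/t=x/y>1/7$. Let $m_*$ be the first value of $m_1$ at which $t=7\sigma$, or $9$ meV if there is none. The path is $0\le m_1\le m_*$, and $0\le t\le7\sigma$ on it.

\par\noindent
(C-2-b).\ \ Estimates on the path
\par
The first line of Eq.~(\ref{id}) gives
\begin{equation}
K\equiv r_2|U_{\tau2}U_{e3}|+r_3|U_{\tau3}U_{e2}|\le xt+y\sigma .
\label{K}
\end{equation}
Since $|U_{\mu j}/U_{\tau j}|<1.44$ for $j=2,3$, the second line gives $y|\Nt_{\mu\mu}|\le x\sigma+1.44K$. Since $|U_{\mu j}/d_j|<4.82$, we also have $xy-\sigma\le4.82K$. With Eqs.~(\ref{K}) and (\ref{mod}) these become
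\begin{equation}
|\Nt_{\mu\mu}|\le3.5\sigma+2.9t,\qquad 1\le36\sigma+19t .
\label{est}
\end{equation}
In particular $\sigma\ge1/169$. Because $h'+k'+k''<0.0145$, the quantity $R=h|\Nt_{\mu\mu}|+h'+k'+k''$ satisfies both
\begin{equation}
R<0.075\qquad{\rm and}\qquad R\le0.74\sigma+0.45t .
\label{R}
\end{equation}
\par
At the end of the path,
\begin{equation}
t>k\sigma+R .
\label{end}
\end{equation}
If $t=7\sigma$, this follows from the second bound in Eq.~(\ref{R}). Otherwise $m_1=9$ meV, so that $r_2>0.716$ and $0.174<r_3<0.179$. Then $\sigma\le A_1-(A_3-A_1)r_2+A_3r_3<0.035$ and $K>0.107$. Equation (\ref{K}) gives $t>0.174$, whereas $k\sigma+R<0.168$.
\par
We also need a lower bound on $|\Nt_{e\tau}|$. With $\rho_i=U_{ei}/U_{\mu i}$,
\begin{equation}
\Nt_{e\tau}=xy\rho_1+(z_2+z_3)\rho_2+z_3(\rho_3-\rho_2).
\end{equation}
The argument of $-U_{\mu1}=s_{12}c_{23}+c_{12}s_{23}s_{13}e^{i\delta_{CP}}$ is at most $\arcsin0.3$ in magnitude. The first term therefore has real part below $-0.77y$. The second has real part at most zero, because ${\rm Re}\,U_{\mu2}>0$. The third has modulus $r_3y|U_{\tau3}/U_{\mu2}|<0.29y$. Hence $|\Nt_{e\tau}|>0.48y>0.12$.

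\par\noindent
(C-2-c).\ \ Solving the two equations
\par
Write $\phi=\phi_\mu$. Equation (\ref{E2}) is
\begin{equation}
k\sigma e^{i\phi}\sin\psi=e^{i\phi_e}\big(k'\Nt_{e\tau}\cos\psi-k''e^{i\phi}\Nt_{e\mu}\big).
\label{E2b}
\end{equation}
The moduli of the two sides agree when $\xi=\cos\psi$ is a root of the convex quadratic
$$
|k'\Nt_{e\tau}\xi-k''e^{i\phi}\Nt_{e\mu}|^2-k^2\sigma^2(1-\xi^2).
$$
This is negative at $\xi=0$, since $k/169>k''$, and positive at $\xi=1$, since $0.12k'>k''$. It therefore has exactly one root in $(0,1)$, and that root is simple. So Eq.~(\ref{E2b}) determines $\psi\in(0,\pi/2)$ and $e^{i\phi_e}$ as continuous functions of $m_1$ and $e^{i\phi}$.
\par
Equation (\ref{E1}) now asks for a zero of the continuous function
\begin{equation}
F=\Nt_{\tau\tau}-he^{2i\phi}\Nt_{\mu\mu}+h'e^{2i\phi_e}\Nt_{ee}-k\sigma e^{i\phi}\cos\psi-k'e^{i\phi_e}\Nt_{e\tau}\sin\psi .
\end{equation}
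By Eq.~(\ref{E2b}), $k\sigma\cos\psi\ge k\sigma(1-\sin\psi)\ge k\sigma-k'-k''$. At $m_1=0$, Eq.~(\ref{start}) and $2k'+k''+h'<0.029$ show that the fourth term exceeds all the others together in modulus. There $F$ winds once around the origin as $\phi$ goes from $0$ to $2\pi$. At $m_1=m_*$ the first term dominates by Eq.~(\ref{end}), and the winding number is zero. Hence $F$ vanishes for some $\phi$ and some $0<m_1<m_*$.
\par
If $U$ is real, we set all $\phi_\alpha=0$ instead. At $m_1=0$ the left side of Eq.~(\ref{real}), written for $\Nt$, is smaller than the right side by Eq.~(\ref{start}). At $m_1=m_*$ it is larger by Eq.~(\ref{end}). So there is a real solution in between.

\par\noindent
(C-2-d).\ \ Size of the violations
\par
At the solution, Eq.~(\ref{nec}) gives $k\sigma\le t+R$, so $\sigma\le0.77t$ by Eq.~(\ref{R}). Equation (\ref{est}) then gives $|\Nt_{\mu\mu}|\le5.6t$ and $|\Nt_{e\beta}|\le1\le47t$. Inserting these in Eq.~(\ref{viol}), we find $\Gamma^R\ne0$ and
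\begin{equation}
|\delta^R_i|\le3\,\frac{0.039^2+1.54(0.039)m_\mu+5.6m_\mu^2+47m_e(m_e+2m_\mu+0.078)}{1-5.6m_\mu^2-47m_e^2}<0.09 .
\end{equation}
Together with Eq.~(\ref{dl}) and $m_1<9$ meV, this proves Eq.~(\ref{main}).

\par\noindent
(C-3).\ \ Typical solutions
\par
With real matrices, eight parameters ($\Gamma^l$, $\delta^l_i$, $\Gamma^R/\eta^2$, $\delta^R_i$) describe six masses and three angles, and Eq.~(\ref{real}) fixes the lightest mass up to a discrete choice. We take $\delta_{CP}=\pi$ and the best-fit values \cite{NUFIT} $s_{12}^2=0.3039$, $s_{13}^2=0.0224$, $s_{23}^2=0.480$, $\Delta m^2_{21}=74.51\ {\rm meV}^2$ and $\Delta m^2_{31}=2514\ {\rm meV}^2$. With $\nu_1=1$ and $\nu_j=\pm m_1/m_j$, the sum rule becomes
\begin{multline}
(-0.1688-0.6548\nu_2+1.7639\nu_3)(0.6028+1.1408\nu_2-0.8033\nu_3)\\
=(0.00542-0.00394\nu_2-0.00149\nu_3)^2 ,
\end{multline}
where we have dropped the $k''$ term, which is below $4\times10^{-7}$. Its roots with $\sum m_i<0.1$ eV are as follows, in meV:
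\begin{equation}
\begin{array}{c|ccccc}
{\rm signs\ of\ }\nu_2,\nu_3&m_1&m_2&m_3&\sum m_i&m_{\beta\beta}\\ \hline
-\ +&1.5&8.8&50.2&60.5&0.4\\
-\ +&4.5&9.7&50.3&64.6&1.3\\
-\ -&8.0&11.8&50.8&70.5&0.8
\end{array}
\label{table}
\end{equation}
Here $m_{\beta\beta}$ is the effective mass of neutrinoless double beta decay. Two further roots lie at $m_1\simeq25$ and $42$ meV. These are central values, and they move with the oscillation parameters.

\section{Discussions}
\par
We first display the mass matrices for the lightest solution in Eq.~(\ref{table}), $m_1=1.54$ meV. Equations (\ref{E1}) and (\ref{E2}) give $\sin\psi=0.031$ with $\cos\psi<0$. The eigenvectors of $X_2$ in Eq.~(\ref{X}) give
\begin{equation}
U_l=\begin{pmatrix}-0.7109&0.7032&0.0088\\ 0.3878&0.4025&-0.8292\\ 0.5867&0.5861&0.5589\end{pmatrix},
\end{equation}
and Eq.~(\ref{viol}) gives
\begin{equation}
\begin{split}
(\delta_1^l,\delta_2^l,\delta_3^l)=(\delta_1^D,\delta_2^D,\delta_3^D)&\simeq(0.0008,\ 0.126,\ 0.129),\\
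(\delta_1^R,\delta_2^R,\delta_3^R)&\simeq(-1.3\times10^{-6},\ 3.6\times10^{-4},\ 3.0\times10^{-4}).
\end{split}
\end{equation}
The charged lepton values are close to $(0.002,\,0.137,\,0.113)$, used in Ref.~\cite{TSI}. The Majorana violations are much smaller than the Dirac ones. Reference \cite{TAA} identified this as the condition for large mixing. Here it holds with the Dirac violations tied to the charged leptons, and six real violation parameters are enough for the present data.
\par
Next we comment on experimental tests of case (C). Inverted ordering requires $\sum m_i>0.12$ eV, which is outside the $95\%$ bound from Planck and baryon acoustic oscillations in $\Lambda$CDM.\cite{PLANCK} The DESI bound \cite{DESI} is $0.064$ eV in $\Lambda$CDM and about $0.16$ eV with evolving dark energy. The former would favor the first solution in Eq.~(\ref{table}), although more recent $\Lambda$CDM combinations press on even the smallest sum allowed by oscillations. All three solutions have $m_{\beta\beta}<1.5$ meV, so a larger measured value would exclude them.
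\par
Sum rules for inverse neutrino masses are familiar from discrete family symmetries,\cite{KMS} where the coefficients are fixed by the model. In Eqs.~(\ref{E1}) and (\ref{E2}) they are functions of the charged lepton masses and the mixing matrix. We have not derived the form (\ref{form}) or the relation $M^D=\eta M^l$ from a symmetry; they are the hypotheses being tested.
\par
In summary, the conjecture of Ref.~\cite{TSI} fails for the light neutrino mass matrix but holds for the matrices entering the seesaw mechanism. For normal ordering it holds with a single real Yukawa matrix, for all allowed oscillation parameters and every value of the $CP$ phase.

\end{document}
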